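# Persistence and stability in logistic attraction–repulsion chemotaxis by the weak maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Shen established global existence, persistence, and the existence and stability of strictly positive entire solutions for a heterogeneous attraction–repulsion chemotaxis system on the line and the half-line. We give a short, self-contained proof of all these results. The key step is that the inequality
$$u(t,x)\ge \varepsilon e^{-2\kappa|h|}u(t,x+h)^2\qquad\text{for all }x,h$$
is preserved in time, by the weak maximum principle. It defines a convex set, and it forces the attractant to be small wherever the population is small. The proof is the same in every dimension, and it removes the extra hypothesis previously used for uniform persistence.

## 1. The theorem

Let $\Omega$ be $\mathbb R^N$ or the half-space $\{x_N\ge0\}$. Bao and Shen [1] treat $N=1$. Consider
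$$
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u\,(a(t,x)-b(t,x)u),\\
0=\Delta v_i-\lambda_iv_i+\mu_iu,\qquad i=1,2,
\end{cases}\tag{1}
$$
with homogeneous Neumann conditions in the half-space case. Here $\chi_i,\mu_i\ge0$ and $\lambda_i>0$. (Positivity of $\lambda_i$ is implicit in [1], whose hypotheses divide by it.) The functions $a,b$ are bounded and locally Hölder continuous on $\mathbb R\times\Omega$, with $a_{\inf},b_{\inf}>0$.

We write $\|\cdot\|$ for the supremum norm and $u(t)=u(t,\cdot)$. A *solution* starting at $t_0$ is classical for $t>t_0$, with each $v_i(t)$ bounded, and with $u$ continuous up to $t_0$ and bounded on compact time intervals. Since $u$ determines $v_1,v_2$, we call $u$ the solution. A *strictly positive entire solution* is a solution defined for all $t\in\mathbb R$ with $\inf_{t,x}u>0$.

Put
$$\sigma_i=\chi_i\mu_i,\qquad \beta=b_{\inf}-\sigma_1+\sigma_2,\qquad d=\sigma_2\lambda_2-\sigma_1\lambda_1,$$
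$$
M=\min\Big\{\frac{d_++\sigma_1(\lambda_1-\lambda_2)_+}{\lambda_2},\ \frac{d_++\sigma_2(\lambda_1-\lambda_2)_+}{\lambda_1}\Big\}.
$$
Define $K$ by the same formula, with absolute values in place of positive parts. The hypotheses of [1] are
$$
\text{(H1)}\ \ \beta>M,\qquad \text{(H2)}\ \ \beta>M+\sigma_1a_{\sup}/a_{\inf},\qquad \text{(H3)}\ \ \beta>K.
$$
Each of (H2) and (H3) implies (H1).

**Theorem.** *Assume (H1), and let $R_*=a_{\sup}/(\beta-M)$.*

**(a) Global existence.** *For every $t_0\in\mathbb R$ and every bounded continuous $u_0\ge0$, there is a unique solution on $[t_0,\infty)$ with $u(t_0)=u_0$. It satisfies*
$$
0\le u\le\max\{\|u_0\|,R_*\},\qquad \|u(t)\|\le \frac{R_*}{1-e^{-a_{\sup}(t-t_0)}}\quad(t>t_0).\tag{2}
$$
*In particular, $\limsup_{t\to\infty}\|u(t)\|\le R_*$.*

**(b) Persistence.** *There is $m_0>0$ with the following property. If $\inf u_0>0$, there are $m,T_0>0$ such that*
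$$u\ge m\ \text{ for }t\ge t_0,\qquad m_0\le u\le 2R_*\ \text{ for }t\ge t_0+T_0.$$
*The numbers $m,T_0$ are independent of $t_0$, and depend on $u_0$ only through $\inf u_0$ and $\|u_0\|$.*

**(c) Entire solutions.** *There is a strictly positive entire solution $U$. If $a,b$ are $T$-periodic in $t$, then $U$ can be chosen $T$-periodic.*

**(d) Uniqueness and stability.** *Suppose that either*

- *(i) (H3) holds and $a,b$ do not depend on $x$; or*
- *(ii) $\chi_1,\chi_2\le\chi^*$, where $\chi^*>0$ depends only on $N,\lambda_i,\mu_i$ and the infima and suprema of $a,b$.*

*Then $U$ is the only strictly positive entire solution. Moreover, there is $\gamma>0$ such that every solution with $\inf u_0>0$ satisfies*
$$\|u(t)-U(t)\|\le Ce^{-\gamma(t-t_0)}\qquad(t\ge t_0),$$
*where $C$ depends on $u_0$ but not on $t_0$.*

For $N=1$, this contains Theorems 1.1–1.4 of [1] in full.

### Previous results

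Salako and Shen proved global existence and stability on $\mathbb R^N$ for constant $a,b$ in [2]. They treated variable $a,b$ with $\chi_2=0$ in [3, 4], including exponential stability. Bao and Shen [1] adapted those arguments to (1).

The main difficulty is persistence, because (1) has no comparison principle. The proofs in [1, Lemma 2.4] and [3, Lemma 3.5] combine principal eigenfunctions on large domains, perturbation by small drifts, local smallness estimates, $L^p$ continuous dependence, and a contradiction argument with limit equations. These papers obtain a lower bound independent of $u_0$ only under (H2). The remark after [3, Theorem 1.2] leaves open whether (H1) suffices. The recent fractional analogue [5] also imposes a separate condition for uniform persistence.

A second route to lower bounds uses the same-time Harnack inequality of Bouin, Henderson and Ryzhik [6]. Hamel and Henderson [7] extended it and used it to show that nonlocal advection is small wherever $u$ is small; see also [8] and, recently, [9]. We borrow that idea. With a drift present, the proofs of the inequality in [7, 9] rest on two-sided bounds for a variable-coefficient fundamental solution. For the fully parabolic attraction model with constant coefficients, Shen and Xue [10] proved a lower bound independent of the data.

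### What is new

1. **One invariance statement gives (b) and (c).** Proposition 3 replaces both routes above with a direct computation at a maximum point. It needs no eigenfunctions, limit equations, strong maximum principle or Gaussian bounds. Two-point maximum principles are a classical technique [11, 12]. To my knowledge, these invariant convex sets and their use here are new.
2. **The upper bound and stability each take one comparison.** This replaces the Schauder fixed point argument for the upper bound in [1], and the iterations for stability in [1, 4]. It also proves (d)(ii), whose proof is omitted in [1]. The use of the ratio $u/U$, and the construction of $U$ by a limit or a fixed point, follow [4].
3. **The conclusions are stronger.** Uniform persistence holds under (H1) alone, in every dimension, which answers the question in [3]. The convergence asserted in [1] is exponential.

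The only outside tools are Banach's and Schauder's fixed point theorems, the Arzelà–Ascoli theorem, and textbook facts about the constant-coefficient heat and Poisson equations.

## 2. Preliminaries

### Reduction to one equation on $\mathbb R^N$

In the half-space case, extend $a,b,u_0$ evenly in $x_N$. This preserves all the hypotheses. Neumann solutions are exactly the restrictions of even solutions on $\mathbb R^N$, and even data give even solutions by uniqueness (Lemma 1). We therefore take $\Omega=\mathbb R^N$, and check in Section 5 that $U$ can be chosen even.

Let $P_s$ be the heat semigroup, so that $\|\nabla P_sf\|\le(\pi s)^{-1/2}\|f\|$. The operator
$$G_i=\lambda_i(\lambda_i-\Delta)^{-1}=\lambda_i\int_0^\infty e^{-\lambda_is}P_s\,ds$$
is convolution with an even probability density $\rho_i$, and $v_i=(\mu_i/\lambda_i)G_iu$. Define
$$
J=\sigma_2G_2-\sigma_1G_1,\qquad B=\nabla\Big(\frac{\sigma_2}{\lambda_2}G_2-\frac{\sigma_1}{\lambda_1}G_1\Big),\qquad L=\frac{\sigma_1}{\sqrt{\lambda_1}}+\frac{\sigma_2}{\sqrt{\lambda_2}}.
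$$
Both $J$ and $B$ are convolutions with integrable kernels, and
$$\|Bf\|\le L\|f\|,\qquad \nabla\cdot Bf=Jf+(\sigma_1-\sigma_2)f.\tag{3}$$

The resolvent identity $\lambda_1G_2-\lambda_2G_1=(\lambda_1-\lambda_2)G_1G_2$ gives
$$
\lambda_2J=d\,G_2+\sigma_1(\lambda_1-\lambda_2)G_1G_2,\qquad 
\lambda_1J=d\,G_1+\sigma_2(\lambda_1-\lambda_2)G_1G_2.
$$
Since $G_1$, $G_2$ and $G_1G_2$ are averages,
$$Jf\le M\|f\|\ \text{ if }f\ge0,\qquad \|Jf\|\le K\|f\|\ \text{ for all bounded }f.\tag{4}$$

System (1) becomes $u_t-\Delta u=\nabla\cdot(uBu)+au-bu^2$. Equivalently,
$$
\mathcal Lu=gu,\qquad \mathcal L=\partial_t-\Delta-(Bu)\cdot\nabla,\qquad g=a+Ju-\tilde b\,u,\tag{5}
$$
where $\tilde b=b-\sigma_1+\sigma_2\ge\beta$. Once a solution $u$ is fixed, we regard $\mathcal L$ as a linear operator.

### Local solutions

We use the standard interior estimates for the heat equation [13, Chs. III–IV], [14, Chs. IV, VI]. Let $u$ be a bounded distributional solution of $u_t-\Delta u=\nabla\cdot F+f$ in a parabolic cylinder, with $F,f$ bounded. Then, in any smaller cylinder:

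- (R1) $u$ is Hölder continuous.
- (R2) If $F$ is Hölder continuous, so is $\nabla u$.
- (R3) If $F=0$ and $f$ is Hölder continuous, then $u\in C^{1,2}$.

In (R1) and (R2), the Hölder norms are bounded in terms of the cylinders and the assumed norms of $u,F,f$. For time-independent functions, (R3) says that $v\in C^2$ when $\Delta v$ is Hölder continuous.

**Lemma 1.**

1. *Every bounded continuous $u_0$ has a unique local solution, which continues as long as it stays bounded. If $u_0$ is uniformly continuous, then $\|u(t)-u_0\|\to0$ as $t\downarrow t_0$.*
2. *If $|u|\le R$ and $\tau>0$, then $u$ is uniformly Hölder continuous and $\nabla u$ is bounded for $t\ge t_0+\tau$. The bounds depend only on $N,\tau$ and upper bounds for $R,L,a_{\sup},b_{\sup}$.*
3. *If solutions $u_n$ on $[t_0,\infty)$ are uniformly bounded and $u_n(t_0)\to u_0$ locally uniformly, then they converge, locally uniformly for $t>t_0$, to the solution with datum $u_0$.*

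*Proof.* Consider the integral equation
$$
u(t)=P_{t-t_0}u_0+\int_{t_0}^t\Big[\nabla\cdot P_{t-s}(uBu)(s)+P_{t-s}(au-bu^2)(s)\Big]ds.\tag{6}
$$
Every solution satisfies (6), because the difference of the two sides is a bounded solution of the heat equation with zero initial value.

On any fixed ball of $C_b([t_0,t_0+\tau]\times\mathbb R^N)$, the integral term has norm and Lipschitz constant $O(\sqrt\tau)$ as $\tau\to0$. Banach's theorem gives a unique solution of (6), for a time depending only on a bound for $\|u_0\|$. The claims about continuation and the initial value follow.

For regularity, (R1) shows that $u$ is uniformly Hölder continuous away from $t_0$. So are its convolutions $Bu$ and $G_iu$, and hence $v_i(t)\in C^2$. By (R2), $\nabla u$ is bounded and Hölder continuous there. By (3), the function $\nabla\cdot(uBu)+au-bu^2$ is now locally Hölder continuous, so $u$ is classical by (R3). This proves parts 1 and 2.

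For part 3, part 2 and Arzelà–Ascoli give subsequential limits. Each satisfies (6) by dominated convergence, and is therefore continuous up to $t_0$. Uniqueness identifies the limit. ∎

### The weak maximum principle

**Lemma 2.** *Let $\mathcal D=\partial_t-\Delta-D\cdot\nabla$, with $D$ bounded on $[t_0,t_1]\times\mathbb R^N$. Let $w$ be bounded and continuous there, and $C^{1,2}$ for $t>t_0$, with $w(t_0)\le0$. Suppose that, for some constant $C\ge0$,*
$$\mathcal Dw\le C\|w_+(t)\|\quad\text{wherever }w>0.\tag{7}$$
*Then $w\le0$.*

*The same holds if $w$ also depends on a parameter $h\in\mathbb R^N$, is jointly bounded and continuous, and $w_+\to0$ uniformly as $|h|\to\infty$. In that case (7) is needed only at points $(t,x,h)$ where $w(t,x,\cdot)$ attains a positive maximum.*

*Proof.* By subdividing the time interval, assume $C(t_1-t_0)<1$. Let $S=\sup w_+$. For $\eta>0$, set
$$
\tilde w=w-CS(t-t_0)-\eta\Big(\sqrt{1+|x|^2}+(N+1+\|D\|)(t-t_0)\Big).
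$$
This function is negative at $t=t_0$, for large $|x|$, and for large $|h|$. If it is positive somewhere, it attains a positive maximum, at which $\mathcal D\tilde w\ge0$. At that point $w>0$ and $h$ maximizes $w(t,x,\cdot)$, so (7) gives $\mathcal D\tilde w\le-\eta$, a contradiction.

Thus $\tilde w\le0$. Letting $\eta\to0$ gives $S\le C(t_1-t_0)S$, so $S=0$. ∎

## 3. Proof of (a)

Work on a compact time interval on which $u$ exists. There $Bu$ and $g$ are bounded, so Lemma 2 applied to $-u$ gives $u\ge0$.

Let $y$ solve
$$y'=y\,\big(a_{\sup}-(\beta-M)y\big),\qquad y(t_0)=\max\{\|u_0\|,R_*\}.$$
Then $y'\le0$. Put $w=u-y$, so that $\|u(t)\|\le y+\|w_+(t)\|$. Wherever $w>0$, (4) gives
$$g\le a_{\sup}+M\big(y+\|w_+(t)\|\big)-\beta y=\frac{y'}y+M\|w_+(t)\|,$$
and hence
$$\mathcal Lw=gu-y'\le \frac{y'}y\,w+Mu\,\|w_+(t)\|\le Mu\,\|w_+(t)\|.$$
Lemma 2 yields $u\le y$, so $u$ is global. The bounds (2) follow from $y\le y(t_0)$ and
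$$\frac1{y(t)}=\frac{e^{-a_{\sup}(t-t_0)}}{y(t_0)}+\frac{1-e^{-a_{\sup}(t-t_0)}}{R_*}.\qquad∎$$

## 4. The invariant convex sets

Fix $R\ge R_*$ and put $\alpha=a_{\inf}/2$. Choose positive numbers $\Gamma$, then $\kappa$, then $\delta\le R$, such that
$$\Gamma\ge a_{\sup}+(b_{\sup}+\sigma_1+\sigma_2)R,\qquad \kappa^2\ge2LR\kappa+2\Gamma,\tag{8}$$
$$(b_{\sup}+\sigma_2)\,\delta+\sigma_1\int_{\mathbb R^N}\min\{R,\delta e^{\kappa|h|}\}\,\rho_1(h)\,dh\le\alpha.\tag{9}$$
Such a $\delta$ exists by dominated convergence.

Since $g=a-bu+\sigma_1(u-G_1u)-\sigma_2(u-G_2u)$, every solution with $0\le u\le R$ satisfies
$$|Bu|\le LR,\qquad |g|\le\Gamma,\qquad g\ge2\alpha-(b_{\sup}+\sigma_2)u-\sigma_1G_1u.\tag{10}$$

For $0<\varepsilon\le1/R$, let $\mathcal C_\varepsilon$ be the set of continuous functions $f$ on $\mathbb R^N$ such that
$$
\varepsilon\delta^2\le f(x)\le R\quad\text{and}\quad f(x)\ge\varepsilon e^{-2\kappa|h|}f(x+h)^2\qquad\text{for all }x,h.
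$$
This set is convex, because $s\mapsto s^2$ is convex, and it is closed under locally uniform convergence. For continuous $f$, the definition gives
$$0<m\le f\le R\quad\Longrightarrow\quad f\in\mathcal C_{m/R^2}.\tag{11}$$

**Proposition 3.** *Let $\varepsilon(t)$ solve $\varepsilon'=\alpha\varepsilon(1-R\varepsilon)$ with $0<\varepsilon(t_0)\le1/R$. If $u(t_0)\in\mathcal C_{\varepsilon(t_0)}$, then $u(t)\in\mathcal C_{\varepsilon(t)}$ for all $t\ge t_0$.*

*Proof.* By (a), $0\le u\le R$. Also $0<\varepsilon\le1/R$ and $\varepsilon'\le\alpha\varepsilon\le\Gamma\varepsilon$.

*Step 1: the two-point inequality.* Put
$$z(t,x,h)=e^{-\kappa|h|}u(t,x+h),\qquad w=\varepsilon(t)z^2-u(t,x).$$
Then $w(t_0)\le0$, and $w_+\to0$ uniformly as $|h|\to\infty$. For fixed $h$, the function $z$ solves (5) with the coefficients evaluated at $x+h$. So (10) gives $\mathcal Lz\le\Gamma z+2LR|\nabla_xz|$, and
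$$
\mathcal L(z^2)=2z\,\mathcal Lz-2|\nabla_xz|^2\le2\big(\Gamma z^2+2LR\,z|\nabla_xz|-|\nabla_xz|^2\big).\tag{12}
$$

Suppose that $w(t,x,\cdot)$ attains a positive maximum at $h$. Then $h\ne0$, since $w(t,x,0)=\varepsilon u^2-u\le0$. As $h$ also maximizes $z(t,x,\cdot)$,
$$0=\nabla_hz=\nabla_xz-\kappa z\,\frac h{|h|},\qquad\text{so}\qquad|\nabla_xz|=\kappa z.$$
At this point, (12) and (8) give $\mathcal L(z^2)\le-2\Gamma z^2$. Therefore
$$\mathcal Lw\le\Gamma\varepsilon z^2-2\Gamma\varepsilon z^2+\Gamma u=-\Gamma w<0.$$
By Lemma 2, $\varepsilon z^2\le u$ everywhere.

*Step 2: the lower bound.* Now put $w=\varepsilon(t)\delta^2-u$, so that again $w(t_0)\le0$. If $w(t,x)>0$, Step 1 gives $z(t,x,h)<\delta$ for every $h$. Thus
$$u(t,x+h)\le\min\{R,\delta e^{\kappa|h|}\}\quad\text{for every }h,\text{ including }h=0.$$
By (9) and (10), $g(t,x)\ge\alpha$. Hence, at such a point,
$$\mathcal Lw\le\alpha\varepsilon\delta^2-\alpha u=\alpha w.$$
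By Lemma 2, $w\le0$. ∎

## 5. Proof of (b) and (c)

**Persistence.** First take $R=\max\{\|u_0\|,R_*\}$. By (11), Proposition 3 applies with $\varepsilon(t_0)=R^{-2}\inf u_0$. Since $\varepsilon$ is nondecreasing,
$$u\ge m:=(\delta/R)^2\inf u_0\qquad\text{for all }t\ge t_0.$$

Next take $R=2R_*$, with the corresponding $\delta$. Neither depends on $u_0$. By (2), $m\le u\le R$ from the time $t_1=t_0+(\log2)/a_{\sup}$ onward. Apply Proposition 3 from $t_1$, with $\varepsilon(t_1)=m/R^2$. Since $\varepsilon(t)\to1/R$, we have
$$u\ge m_0:=\delta^2/(2R)$$
after a further time determined by $m$. This proves (b).

**An entire solution.** Fix any $R\ge R_*$ and let $\mathcal C=\mathcal C_{1/R}$. This set contains the constant $R$. It is invariant under the evolution, by Proposition 3 with $\varepsilon\equiv1/R$.

Let $u_n$ be the solution with $u_n(-n)\equiv R$. By Lemma 1 and a diagonal argument, a subsequence converges locally uniformly on $\mathbb R\times\mathbb R^N$ to an entire solution $U$. We have $U(t)\in\mathcal C$ for all $t$, so
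$$\delta^2/R\le U\le R.\tag{13}$$
If $a,b$ are even in $x_N$, or independent of $x$, then by uniqueness so is each $u_n$, and hence so is $U$.

**A periodic solution.** Suppose $a,b$ are $T$-periodic. View $\mathcal C$ as a closed convex subset of the Banach space of continuous functions with finite norm $\sup_x e^{-|x|}|f(x)|$. On $\mathcal C$, convergence in this norm is locally uniform convergence.

The map $u(0)\mapsto u(T)$ sends $\mathcal C$ into itself. It is continuous by Lemma 1(3), and has relatively compact image by Lemma 1(2). Schauder's theorem gives a fixed point. By uniqueness, the corresponding solution is $T$-periodic, so it extends to an entire solution satisfying (13). For the half-space, use the even functions in $\mathcal C$. This proves (c). ∎

## 6. Proof of (d)

Every strictly positive entire solution is at most $R_*$: let $t_0\to-\infty$ in the second bound of (2). By Lemma 1(2), its gradient is bounded.

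**Proposition 4.** *Let $U$ be a strictly positive entire solution. Suppose that, for some $\theta\in[0,1)$,*
$$\Big(K+L\frac{|\nabla U|}U\Big)\|U(t)\|\le\theta\beta\,U\qquad\text{at every }(t,x).\tag{14}$$
*Then every solution with $u\ge m>0$ on $[t_0,\infty)$ satisfies*
$$\Big\|\frac{u(t)}{U(t)}-1\Big\|\le e^{-(1-\theta)\beta m(t-t_0)}\Big\|\frac{u(t_0)}{U(t_0)}-1\Big\|.\tag{15}$$

*Proof.* Let $\zeta=u/U-1$, so that $u-U=U\zeta$. Let $\mathcal D=\mathcal L-2(\nabla U/U)\cdot\nabla$, which has bounded drift. The equations (5) for $u$ and $U$ give
$$
\mathcal D\zeta=\frac uU\,\big(E-\tilde b\,U\zeta\big),\qquad E=J(U\zeta)+\frac{\nabla U}U\cdot B(U\zeta).
$$
By (3), (4) and (14), $|E|\le\theta\beta U\|\zeta(t)\|$. Hence
$$\mathcal D(\zeta^2)\le2\zeta\,\mathcal D\zeta\le2\beta u\,\big(\theta\|\zeta(t)\|^2-\zeta^2\big).$$

Put $\gamma=(1-\theta)\beta m$, $y(t)=\|\zeta(t_0)\|^2e^{-2\gamma(t-t_0)}$ and $w=\zeta^2-y$. Then $w(t_0)\le0$ and $\|\zeta(t)\|^2\le y+\|w_+(t)\|$. Wherever $w>0$,
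$$
\mathcal Dw\le2\beta u\,\big(\theta\|w_+(t)\|-(1-\theta)y\big)+2\gamma y\le2\beta\theta u\,\|w_+(t)\|.
$$
Lemma 2 gives $w\le0$, which is (15). ∎

We now check (14) for the solution $U$ constructed as a limit in Section 5.

*Case (i).* Here $U$ does not depend on $x$. So (14) holds with $\theta=K/\beta$, and $\theta<1$ by (H3).

*Case (ii).* As $(\chi_1,\chi_2)\to(0,0)$, we have $K,L\to0$ and $\beta\to b_{\inf}$. Choose $\bar\chi>0$ such that $\beta-K\ge b_{\inf}/2$ whenever $\chi_1,\chi_2\le\bar\chi$. Since $M\le K$, in this range
$$R_*\le R:=2a_{\sup}/b_{\inf}.$$
For this $R$, choose $\Gamma,\kappa,\delta$ satisfying (8) and (9) at $\chi_1=\chi_2=\bar\chi$. The same choice works for all smaller $\chi_1,\chi_2$. By (13) and Lemma 1(2), the quantities $U$, $1/U$ and $|\nabla U|$ are then bounded independently of $\chi_1,\chi_2\le\bar\chi$. Since $K,L\to0$ and $\beta\ge b_{\inf}/2$, there is $\chi^*\in(0,\bar\chi]$ such that (14) holds with $\theta=1/2$ whenever $\chi_1,\chi_2\le\chi^*$.

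In either case, let $\inf u_0>0$ and apply (15) from the time $t_0+T_0$ given by (b). Together with (2), this gives the stated convergence, with $\gamma=(1-\theta)\beta m_0$. The signals converge at the same rate, since $v_i=(\mu_i/\lambda_i)G_iu$.

Finally, let $u$ be any strictly positive entire solution. Then $u/U$ is bounded on $\mathbb R\times\mathbb R^N$. Taking $m=\inf u$ and letting $t_0\to-\infty$ in (15) gives $u=U$. This completes the proof of the theorem. ∎
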